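\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\en}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A classification of norm equalities]{A classification of norm
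equalities for rank-one operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46B20. Secondary: 46B04, 47A30.}
\keywords{Daugavet equation; operator norm; rank-one operator}

\begin{abstract}
Let $X$ be a real or complex Banach space of dimension at least two,
and let $g$, $h$ be non-constant entire functions. We determine
exactly when $\|g(T)\|$ and $\|h(T)\|$ are tied by an equation valid
for all rank-one operators $T$ on $X$. Unless $h$ is a multiple of
$g$, this amounts either to the Daugavet property or to an identity
$\|\Id+\omega T\|=\|\Id+T\|$, which then extends to weakly compact
operators. This completes a classification of Kadets, Mart\'{\i}n and
Mer\'{\i}, and settles the real non-surjective case that they left
open. We also show that every closed subgroup of the circle is the
set of valid $\omega$'s for some complex Banach space.
\end{abstract}

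\maketitle

\section{Introduction}

This paper gives the full list of the isometric properties of Banach
spaces that can be defined by an equation between the norms of two
analytic functions of a rank-one operator.

The model for such equations is
\begin{equation*}\label{DE}\tag{DE}
\|\Id+T\|=1+\|T\|,
\end{equation*}
found by Daugavet \cite{Dau} for compact operators on $C[0,1]$. When
\eqref{DE} is valid for all rank-one operators on a Banach space $X$,
one says that $X$ has the \emph{Daugavet property}. Kadets, Shvidkoy,
Sirotkin and Werner \cite{KSSW} proved that \eqref{DE} then holds for
all weakly compact operators, that $X$ contains $\ell_1$, and that
$X$ does not embed into a space with an unconditional basis.

Kadets, Mart\'{\i}n and Mer\'{\i} \cite{KMM} asked which other
properties arise from equations of this kind. For $\dim(X)\geq 2$
they showed that an equality $\|g(T)\|=f(\|T\|)$, with $g$ entire,
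gives nothing new. Their main results concern the equality
\begin{equation}\label{eq:KMM}
\|\Id+g(T)\|=f(\|g(T)\|),
\end{equation}
where $g$ is a non-constant entire function, $f$ is continuous and,
in the real case, $g$ is \emph{surjective}. If \eqref{eq:KMM} holds
for all rank-one operators and $\re g(0)\neq-1/2$, then $X$ has the
Daugavet property. If $\re g(0)=-1/2$, then
\begin{equation}\label{eq:omega}
\|\Id+\omega T\|=\|\Id+T\|
\end{equation}
for some modulus-one scalar $\omega\neq1$ and all rank-one $T$
\cite[Theorems 4.4, 4.5 and 4.7]{KMM}. The modulus-one scalars for
which \eqref{eq:omega} holds for all rank-one $T$ form a closed
group, which we call $G(X)$.

Two questions were left open in \cite{KMM}: what happens in the real
case when $g$ is not onto, and whether different groups correspond to
different properties. Work on the first one has concentrated on the
equalities $\|\Id\pm T^2\|=1+\|T^2\|$. After partial results by
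Oikhberg \cite{Oik} and by Mart\'{\i}n and Mer\'{\i} \cite{MM},
Langemets \cite{Lan} recently proved that each of them characterizes
the Daugavet property. This is the case $g(\zeta)=\pm\zeta^2$,
$f(t)=1+t$ of \eqref{eq:KMM}. As far as we know, cases such as
$g=\sin$, $g=\exp$, or $g(\zeta)=-\zeta^2$ with unknown $f$ have
remained open, and so has the second question.

We answer both questions, the first one in a wider setting. Let $g$
and $h$ be non-constant entire functions and suppose that
$$
F\bigl(\|g(T)\|,\|h(T)\|\bigr)=0
$$
for all rank-one $T$, where $F$ is any function whose zero set has
empty interior in $\R^2$. Our main result, Theorem~\ref{th:main},
says that $h=\gamma(g+d)$ for some scalars $\gamma$ and $d$. If
$d\neq0$, then $X$ has the Daugavet property when
$|g(0)+d|\neq|g(0)|$, and $(g(0)+d)/g(0)\in G(X)$ otherwise.
Conversely, these conditions give an affine relation between the two
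norms for all weakly compact operators. The statement is the same over
both fields, and no continuity or surjectivity is assumed. It is even
enough that $g$ and $h$ be analytic near $0$ and that the equation
hold for the rank-one operators of small trace.

The difficulty with a non-surjective $g$ is that the equation only
carries information on operators whose trace lies in an interval,
which may be short and may have $0$ as an endpoint.
Section~\ref{sec:trace} shows that such information suffices: the
Daugavet property follows from \eqref{DE} for \emph{nilpotent}
rank-one operators, and \eqref{eq:omega} passes from the rank-one
operators of small trace to all weakly compact operators. The first
of these facts contains the theorem of Langemets, whose hypothesis
amounts to \eqref{DE} on a half-line of traces. In
section~\ref{sec:main} we determine the unknown relation by means of a
partial differential equation which is satisfied in every Banach
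space, and we prove the main theorem. In section~\ref{sec:examples}
we construct, for each $n\geq2$, a complex space $X$ for which $G(X)$
is exactly the group of $n^{\rm th}$-roots of unity. We also show
that the equality $\|\Id-T\|=\|\Id+T\|$ is strictly stronger than
having bad projections in the sense of \cite{IvKa}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a Banach space over $\K=\R$ or $\C$ with
$\dim(X)\geq2$. We write $B_X$, $S_X$, $X^*$ and $L(X)$ for its closed
unit ball, unit sphere, dual and algebra of operators, and we put
$\T=S_\K$ and $\D=B_\K$. The relative interior of a
finite-dimensional convex set $K$ is denoted by $\ri K$.

The rank-one operators are those of the form
$T=x^*\otimes x:y\longmapsto x^*(y)\,x$, the zero operator included.
The \emph{trace} of $T$ is $\tr T=x^*(x)$. Since $T^2=(\tr T)\,T$,
the operator $T$ is nilpotent exactly when $\tr T=0$, and its spectral
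radius $\lim\|T^n\|^{1/n}$ is $|\tr T|$.

For $0<R\leq\infty$, let $\mathcal{A}_R$ be the set of non-constant
functions on $D_R=\{\zeta\in\K:|\zeta|<R\}$ which are sums of a power
series centered at $0$ with coefficients in $\K$. If
$g\in\mathcal{A}_R$, the series defines $g(T)$ for every operator of
spectral radius less than $R$. Writing
$g(\zeta)=g(0)+\zeta g_1(\zeta)$, we have for rank-one $T$
\begin{equation}\label{eq:calculus}
g(T)=g(0)\,\Id+g_1(\tr T)\,T\qquad(|\tr T|<R),
\end{equation}
as in \cite[Lemma~2.3]{KMM}.

For $c\in\K$ and a rank-one operator $T=x^*\otimes x$, we put
$$
N_c(T)=\|c\,\Id+T\|-|c|,
$$
so that
\begin{equation}\label{eq:normformula}
N_c(T)+|c|=\sup_{y\in S_X,\ y^*\in S_{X^*}}
\re\bigl[c\,y^*(y)+x^*(y)\,y^*(x)\bigr].
\end{equation}
As $T$ has a non-trivial kernel, $N_c(T)\geq0$. The function
$u\longmapsto N_c(uT)$ is convex and vanishes at $0$. Hence it is
non-decreasing on $[0,+\infty[$, and strictly increasing on the part
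of this interval where it is positive. Also, $N_c(V)>0$ for every
non-zero nilpotent rank-one operator $V$. This is obvious for $c=0$,
and for $c\neq 0$ it holds because the powers
$(\Id+V/c)^n=\Id+nV/c$ are unbounded.

The \emph{slices} of $B_X$ and the \emph{weak$^*$-slices} of
$B_{X^*}$ are the sets
\begin{align*}
S(x^*,\alpha)&=\{y\in B_X:\re x^*(y)>1-\alpha\},\\
S(x,\alpha)&=\{y^*\in B_{X^*}:\re y^*(x)>1-\alpha\},
\end{align*}
where $x^*\in S_{X^*}$, $x\in S_X$ and $\alpha>0$. The next lemma is
standard. It rests on two classical facts (see \cite{Bou,FHHMZ}): a
weakly compact convex set is the closed convex hull of its denting
points, and the slices of a compact convex set which contain a given
extreme point form a base of neighborhoods of that point (Choquet's
lemma).

\begin{lemma}\label{lem:osc}
Let $\eps>0$.
\begin{enumerate}
\item[(a)] If $x^*\in X^*$, every slice of $B_X$ contains a slice $S$
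with $\diam x^*(S)<\eps$.
\item[(b)] If $T\in L(X)$ is weakly compact, every weak$^*$-slice of
$B_{X^*}$ contains a weak$^*$-slice $S^*$ with
$\diam T^*(S^*)<\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(b) Given $S(x,\alpha)$, consider the convex set
$$
C=\{(T^*y^*,y^*(x)):y^*\in B_{X^*}\}\subset X^*\times\K.
$$
It is weakly compact, so its weak and weak$^*$ topologies agree, and
it has a denting point whose last coordinate has real part greater
than $1-\alpha$. By Choquet's lemma, there is a weak$^*$-slice of $C$
of diameter less than $\eps$ on which this inequality persists. Its
preimage in $B_{X^*}$ is the required set.

(a) Given $S(x_0^*,\alpha)$, argue in the same way with the closure
of $\{(x^*(y),x_0^*(y)):y\in B_X\}$ in $\K^2$.
\end{proof}

The following elementary lemma turns a relation with empty interior
into a function.

\begin{lemma}\label{lem:sweep}
Let $Z$ be a connected metric space, and let
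$A,B:Z\times[u_0,u_1]\en\R$ be continuous functions such that the
range of $(A,B)$ has empty interior in $\R^2$. Suppose that each
$A(z,\cdot)$ is strictly increasing, and that $J$ is a non-degenerate
interval contained in $]A(z,u_0),A(z,u_1)[$ for every $z\in Z$. Then
there is a continuous $\varphi:J\en\R$ such that
$B(z,u)=\varphi(A(z,u))$ whenever $A(z,u)\in J$.
\end{lemma}

\begin{proof}
For $z\in Z$ and $r\in J$, let $u(z,r)$ be the solution of
$A(z,u)=r$. By uniqueness and compactness it depends continuously on
$(z,r)$, and so does $\varphi_z(r)=B(z,u(z,r))$. Let $z_1,z_2\in Z$.
Since $Z$ is connected, the open set
$$
\{(r,s):r\in\operatorname{int}J,\ \varphi_{z_1}(r)<s<\varphi_{z_2}(r)\}
$$
lies in the range of $(A,B)$, so it is empty. Therefore $\varphi_z$
does not depend on $z$.
\end{proof}

\section{Norm equalities for operators of small trace}\label{sec:trace}

A familiar way of passing to a smaller slice is to add to its
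functional a second one that almost attains its norm at a common point
(see \cite{KSSW}). Langemets \cite{Lan} uses this to change the sign
of a trace. We need to make the trace vanish exactly, and for this we
record all the values that a maximal family of such functionals takes
on a finite-dimensional subspace.

\begin{lemma}\label{lem:face}
Let $x_0^*\in S_{X^*}$ and let $E$ be a finite-dimensional subspace
of $X$. There is a compact convex set $K\subset B_{E^*}$, containing
$x_0^*|_E$, with the following properties.
\begin{enumerate}
\item[(a)] For every $e^*\in K$ there is a sequence $(y_n^*)$ in
$B_{X^*}$ with $y_n^*|_E\to e^*$ and $\|x_0^*+y_n^*\|\to2$.
\item[(b)] For every $e^*\in\ri K$ there is a sequence $(x_n^*)$ in
$S_{X^*}$ with $x_n^*|_E\to e^*$ and such that, whenever
$z_n^*\in B_{X^*}$ and $\|x_n^*+z_n^*\|\to2$, all cluster points of
$(z_n^*|_E)$ belong to $K$.
\end{enumerate}
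\end{lemma}

\begin{proof}
Call a subset of $B_{E^*}$ \emph{admissible} if, for every finite
family $(e_j^*)$ of its elements and every $\eps>0$, there are
$y\in B_X$ and $y_j^*\in B_{X^*}$ such that, for all $j$,
$$
\re x_0^*(y)>1-\eps,\qquad \re y_j^*(y)>1-\eps,\qquad
\bigl\|y_j^*|_E-e_j^*\bigr\|<\eps.
$$
The set $\{x_0^*|_E\}$ is admissible, so by Zorn's lemma it lies in a
maximal admissible set $K$. Convex hulls and closures of admissible
sets are admissible. Hence $K$ is compact and convex, and (a) is
immediate.

To prove (b), let $(e_j^*)_{j\geq1}$ be a dense sequence in $K$ with
$e_1^*=x_0^*|_E$. As $e^*\in\ri K$, the segment from
$\sum_{j\geq1}2^{-j}e_j^*$ to $e^*$ can be prolonged inside $K$. This
gives $e_0^*\in K$ and a representation
$$
e^*=\sum_{j=0}^\infty\lambda_je_j^*,\qquad \lambda_j>0,\qquad
\sum_{j=0}^\infty\lambda_j=1.
$$
Apply admissibility to $e_0^*,\dots,e_n^*$ and $\eps=1/n$ to get
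functionals $y_{0,n}^*,\dots,y_{n,n}^*$; we may take
$y_{1,n}^*=x_0^*$. Then $v_n^*=\sum_{j=0}^n\lambda_jy_{j,n}^*$ is
non-zero, $\|v_n^*\|\to1$ and $v_n^*|_E\to e^*$. We put
$x_n^*=v_n^*/\|v_n^*\|$.

Suppose that $z_n^*\in B_{X^*}$ and $\|x_n^*+z_n^*\|\to2$, and let
$z^*$ be a cluster point of $(z_n^*|_E)$. There are $z_n\in B_X$ with
$\re v_n^*(z_n)\to1$ and $\re z_n^*(z_n)\to1$. From
$$
\lambda_j\bigl(1-\re y_{j,n}^*(z_n)\bigr)\leq1-\re v_n^*(z_n)
\qquad(n\geq j)
$$
we obtain $\re y_{j,n}^*(z_n)\to1$ for every $j$, and in particular
$\re x_0^*(z_n)\to1$. Thus $\{e_j^*:j\geq1\}\cup\{z^*\}$ is
admissible, and so is its closure $K\cup\{z^*\}$. By maximality,
$z^*\in K$.
\end{proof}

In our first application we propagate a condition along a connected
unit sphere, as is done in the proof of \cite[Theorem~2.2]{Lan}.

\begin{theorem}\label{th:nilpotent}
Let $X$ be a real or complex Banach space with $\dim(X)\geq2$. If
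every nilpotent rank-one operator on $X$ satisfies \eqref{DE}, then
$X$ has the Daugavet property.
\end{theorem}

\begin{proof}
Fix $x_0^*\in S_{X^*}$ and $x_0\in S_X$. Since \eqref{DE} passes to
positive multiples, it suffices to show that
$\|\Id+x_0^*\otimes x_0\|=2$. Take a two-dimensional subspace $E$
containing $x_0$, and let $K$ be given by Lemma~\ref{lem:face}. For
$x\in S_E$, the set $K(x)=\{e^*(x):e^*\in K\}$ is a compact convex
subset of $\D$.

We claim that $K(x)=\D$ whenever some $e^*\in\ri K$ vanishes at
$x\in S_E$. This hypothesis is unchanged if $x$ is multiplied by an
element of $\T$, so we only have to show that $1\in K(x)$. Take
$(x_n^*)$ as in Lemma~\ref{lem:face}(b), and $x^*\in S_{X^*}$ with
$x^*(x)=1$. The operators $(x_n^*-x_n^*(x)x^*)\otimes x$ are
nilpotent and $x_n^*(x)\to0$, so $\|\Id+x_n^*\otimes x\|\to2$.
Passing to adjoints, we find $z_n^*\in S_{X^*}$ with
$$
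z_n^*(x)\geq0\qquad\text{and}\qquad\|z_n^*+z_n^*(x)\,x_n^*\|\to2.
$$
Then $z_n^*(x)\to1$ and $\|x_n^*+z_n^*\|\to2$, whence $1\in K(x)$.

By the claim, $A=\{x\in S_E:K(x)=\D\}$ is not empty, because every
functional on $E$ vanishes somewhere on $S_E$. Let $x\in A$ and
$x'\in S_E$ with $\|x-x'\|<1$. Then $\max\re\bigl(\xi K(x')\bigr)>0$
for all $\xi\in\T$, so $0$ is an interior point of $K(x')$. A linear
map carries the relative interior of a convex set onto the relative
interior of its image \cite[Theorem~6.6]{Roc}. Hence some
$e^*\in\ri K$ vanishes at $x'$, and $x'\in A$. It follows that $A$ is
open and closed in the connected set $S_E$, so $A=S_E$.

In particular $1\in K(x_0)$, and Lemma~\ref{lem:face}(a) gives
$y_n^*\in B_{X^*}$ with $y_n^*(x_0)\to1$ and $\|x_0^*+y_n^*\|\to2$.
Therefore
\begin{equation*}
\|\Id+x_0^*\otimes x_0\|\geq\|y_n^*+y_n^*(x_0)\,x_0^*\|\to2.\qedhere
\end{equation*}
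\end{proof}

There is no such theorem for \eqref{eq:omega}: on a Hilbert space, a
nilpotent rank-one operator $V$ is unitarily equivalent to $\omega V$.
However, any neighborhood of $0$ in the set of traces is enough.

\begin{lemma}\label{lem:subslice}
Let $\omega\in\T\setminus\{1\}$ and $\delta>0$. Suppose that
\begin{equation}\label{eq:local}
\|\omega\,\Id+T\|=\|\Id+T\|
\end{equation}
for every rank-one $T\in L(X)$ with $|\tr T|\leq\delta$. Then, given
$x\in S_X$, every slice of $B_X$ contains a slice $S(z^*,\beta)$ with
$z^*(x)=0$.
\end{lemma}

\begin{proof}
We first show that, given $x^*\in S_{X^*}$, $w\in S_X$ and
$0<\eta<1$, there is $y^*\in S_{X^*}$ with
\begin{equation}\label{eq:step}
\re y^*(w)>\re x^*(w)-\eta\qquad\text{and}\qquad
\|x^*+\omega y^*\|>2-4\eta.
\end{equation}
Choose $y\in S_X$ with $\re x^*(y)>1-\eta^2$, and put
$$
v=y+\eta w,\qquad m=1-\eta^2+\eta\re x^*(w),\qquad
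t=\min\{1,\delta/2\}.
$$
The operator $T=t\,x^*\otimes v$ satisfies $|\tr T|\leq\delta$ and
$\|\Id+T\|\geq|1+t\,x^*(v)|>1+tm$. By \eqref{eq:local}, there is
$y^*\in S_{X^*}$ with $y^*(v)\geq0$ and
$$
\|\omega y^*+t\,y^*(v)\,x^*\|>1+tm.
$$
Hence $1-2\eta\leq m<y^*(v)\leq1+\eta\re y^*(w)$. This gives the first
inequality in \eqref{eq:step}, and also $|y^*(v)-1|\leq2\eta$. The
second inequality now follows from
$$
1+t-4t\eta<\|\omega y^*+t\,x^*\|\leq t\,\|\omega y^*+x^*\|+1-t.
$$

Let $S(x_0^*,\alpha)$ be a slice. Apply Lemma~\ref{lem:face} with
$E=\K x$, and identify $K$ with a subset of $\D$ by evaluation at
$x$. Let $\kappa\in\ri K$, with its sequence $(x_n^*)$, and let
$\xi\in\T$. Using \eqref{eq:step} with $x^*=x_n^*$, $w=\xi x$ and
$\eta=1/(n+1)$, we get functionals $y_n^*$ such that every cluster
point $\mu$ of $(y_n^*(x))$ satisfies
$$
\omega\mu\in K\qquad\text{and}\qquad\re(\xi\mu)\geq\re(\xi\kappa).
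$$
As $\xi$ is arbitrary, $\kappa$ cannot be strictly separated from the
compact convex set $\overline\omega K$, so it belongs to it. Since
$\ri K$ is dense in $K$, we conclude that $\omega K\subset K$.

The closed convex hull of the powers of $\omega$ is $[-1,1]$, a
regular polygon inscribed in the unit circle, or the unit disc. In
each case it contains $-1/2$. Thus $-x_0^*(x)/2\in K$, and
Lemma~\ref{lem:face}(a) gives $w_n^*\in B_{X^*}$ with
$$
(x_0^*+2w_n^*)(x)\to0\qquad\text{and}\qquad\|x_0^*+2w_n^*\|\to3.
$$
For large $n$ we can therefore find $z^*\in S_{X^*}$ with $z^*(x)=0$
and $\|3z^*-x_0^*-2w_n^*\|<\alpha/2$. If $y\in S(z^*,\alpha/6)$, then
\begin{equation*}
\re x_0^*(y)>3(1-\alpha/6)-2-\alpha/2=1-\alpha.\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{th:local}
Let $\omega\in\T$ and $\delta>0$. If \eqref{eq:local} holds for every
rank-one $T\in L(X)$ with $|\tr T|\leq\delta$, then it holds for every
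weakly compact $T\in L(X)$. In particular, $\omega\in G(X)$.
\end{theorem}

\begin{proof}
We may assume that $\omega\neq1$. It is enough to prove that
$\|\omega\,\Id+T\|\geq\|\Id+T\|$ for all weakly compact $T$. Indeed,
the sequence $(\|\Id+\overline\omega^{\,n}T\|)_{n\geq0}$ is then
non-decreasing, and it is constant because a subsequence of
$(\overline\omega^{\,n})$ tends to $1$ (this argument is from
\cite{KMM}).

Put $r=\|\Id+T\|$, fix $\eps>0$, and choose $x_0\in S_X$ with
$\|x_0+Tx_0\|>r-\eps$. By Lemma~\ref{lem:osc}(b) there is a
weak$^*$-slice $S^*=S(z,\alpha)$ such that
$$
\diam T^*(S^*)<\eps,\qquad\re y^*(x_0+Tx_0)>r-\eps\quad(y^*\in S^*).
$$
Take $x^*\in S^*$ with $x^*(z)=1$. The set
$\{y\in B_X:\re x^*(y+Ty)>r-\eps\}$ contains $x_0$, so it is a slice.
By Lemmas \ref{lem:osc}(a) and \ref{lem:subslice}, it contains a slice
$S=S(z^*,\beta)$ with $\diam x^*(T(S))<\eps$ and $z^*(z)=0$. Fix
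$y_0\in S$ and put $p=\re x^*(Ty_0)$. For all $y\in S$ and
$y^*\in S^*$ we have
\begin{equation}\label{eq:two}
\re x^*(y)>r-p-2\eps\qquad\text{and}\qquad\re y^*(Ty)>p-2\eps.
\end{equation}
The first inequality shows that, for every $t>0$,
$$
\|\Id+t\,z^*\otimes z\|\geq\sup_{y\in S}\re\bigl[x^*(y)+t\,z^*(y)\bigr]
\geq t+r-p-2\eps.
$$
As $t\,z^*\otimes z$ has trace zero, \eqref{eq:local} provides
$y_t\in S_X$ and $y_t^*\in S_{X^*}$ with
$$
\re\bigl[\omega\,y_t^*(y_t)+t\,z^*(y_t)\,y_t^*(z)\bigr]>t+r-p-3\eps.
$$
Replacing $(y_t,y_t^*)$ by $(\xi y_t,\overline\xi y_t^*)$ for a
suitable $\xi\in\T$, we may assume that $z^*(y_t)\geq0$. The last
inequality implies that $\re[\omega\,y_t^*(y_t)]>r-p-3\eps$, and also
that $z^*(y_t)\to1$ and $y_t^*(z)\to1$ as $t\to\infty$. So $y_t\in S$
and $y_t^*\in S^*$ for large $t$, and \eqref{eq:two} yields
\begin{equation*}
\|\omega\,\Id+T\|\geq\re\bigl[\omega\,y_t^*(y_t)+y_t^*(Ty_t)\bigr]
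>r-5\eps.\qedhere
\end{equation*}
\end{proof}

\section{Norm equalities of the form
$F(\|g(T)\|,\|h(T)\|)=0$}\label{sec:main}

For $g,h\in\mathcal{A}_R$ we consider the set
$$
\Sigma(g,h)=\bigl\{(\|g(T)\|,\|h(T)\|):T\in L(X)\text{ rank-one},\
|\tr T|<R\bigr\}.
$$
We want to know when it has empty interior in $\R^2$. The first step
is to relate $h$ to $g$.

\begin{lemma}\label{lem:affine}
If $\Sigma(g,h)$ has empty interior, then $h=\gamma(g+d)$ for some
$\gamma,d\in\K$ with $\gamma\neq0$.
\end{lemma}

\begin{proof}
Let $g_1$, $h_1$ be as in \eqref{eq:calculus}, and let $Z\subset D_R$
be a closed ball of $\K$, of positive radius, on which $g_1$ does not
vanish. Put $m=|h_1/g_1|$ on $Z$. Choose $x,z\in S_X$ and
$x^*\in S_{X^*}$ with $x^*(x)=1$ and $x^*(z)=0$. For $\tau\in Z$ and
$u\geq0$, the operator
$$
T_{\tau,u}=x^*\otimes\Bigl(\tau x+\frac{u}{g_1(\tau)}\,z\Bigr)
$$
has trace $\tau$. Let $A(\tau,u)=\|g(T_{\tau,u})\|$ and
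$B(\tau,u)=\|h(T_{\tau,u})\|$. By \eqref{eq:calculus}, these functions
are continuous, $A$ is convex in $u$, and there is $C>0$ such that
$$
|A(\tau,u)-u|\leq C,\qquad|B(\tau,u)-m(\tau)\,u|\leq C
\qquad(\tau\in Z,\ u\geq0).
$$
Since $A(\tau,2C+1)>A(\tau,0)$, each $A(\tau,\cdot)$ is strictly
increasing on $[2C+1,+\infty[$. For $r>3C+1$, apply
Lemma~\ref{lem:sweep} with $u_0=2C+1$, $u_1=r+C+2$ and $J=[r,r+1]$.
We get a number $\varphi(r)$ such that
$$
|\varphi(r)-m(\tau)\,r|\leq C\bigl(1+m(\tau)\bigr)\qquad(\tau\in Z).
$$
Dividing by $r$ and letting $r\to\infty$, we see that $m$ is constant.
Then $h_1/g_1$ is a constant $\gamma$ on $Z$, by continuity in the
real case and by the open mapping theorem in the complex case. By
analyticity $h_1=\gamma g_1$ on $D_R$, and $\gamma\neq0$ because $h$
is not constant.
\end{proof}

This reduces the problem to a relation between $N_a$ and $N_b$. In
\cite{KMM} the corresponding function $f$ is computed by testing on
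arbitrarily large multiples of a norm-one projection. Those operators
have large trace and are not available to us. Instead, we use that $x^*$ and
$x$ enter \eqref{eq:normformula} through a product. This leads to
equation \eqref{eq:PDE} below, whose two sides have different degrees
of homogeneity.

\begin{lemma}\label{lem:slope}
Let $a,b\in\K$, let $U\subset\K$ be open, and suppose that
\begin{equation}\label{eq:range}
\bigl\{(N_a(T),N_b(T)):T\in L(X)\text{ rank-one},\ \tr T\in U\bigr\}
\end{equation}
has empty interior. Then the function
$(x^*,x)\longmapsto(N_b-N_a)(x^*\otimes x)$ is locally constant on the
open subset of $X^*\times X$ given by
$$
\Omega=\{(x^*,x):x^*(x)\in U,\ N_a(x^*\otimes x)>0,\
N_b(x^*\otimes x)>0\}.
$$
\end{lemma}

\begin{proof}
Fix $(x_0^*,x_0)\in\Omega$ and put $T_0=x_0^*\otimes x_0$. For
$s,t>0$ consider the connected set
$$
Z_{s,t}=\{x^*\otimes x:\|x^*-x_0^*\|\leq s,\ \|x-x_0\|\leq t\}.
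$$
Choose $0<\eps<1$ such that $\tr(uT)\in U$, $N_a(uT)>0$ and
$N_b(uT)>0$ for all $T\in Z_{\eps,\eps}$ and $u\in[1-\eps,1+\eps]$.
Both $N_a(uT)$ and $N_b(uT)$ are then strictly increasing in $u$ on
this interval. Take a compact interval $J$, with $N_a(T_0)$ in its
interior, and $0<\eps_1<\eps$ such that
$$
J\subset\ \bigl]N_a((1-\eps)T),\,N_a((1+\eps)T)\bigr[
\qquad(T\in Z:=Z_{\eps_1,\eps_1}).
$$
Lemma~\ref{lem:sweep} gives a continuous $\varphi:J\en\R$ with
$N_b(uT)=\varphi(N_a(uT))$ whenever $T\in Z$, $u\in[1-\eps,1+\eps]$
and $N_a(uT)\in J$. Taking $T=T_0$, we see that $\varphi$ is
increasing. Taking $u=1$, we see that it suffices to prove that
$\varphi(r)-r$ is constant near $r=N_a(T_0)$.

For $c\in\{a,b\}$, $s,t>0$ and $u\in\K$, define
$$
M_c(s,t,u)=\sup\{N_c(uT):T\in Z_{s,t}\}.
$$
Choose $0<\eta<\eps$ so small that $uZ_{\eta,\eta}\subset Z$ and
$N_a(uZ_{\eta,\eta})\subset J$ for all $u\in\K$ with $|u-1|<\eta$.
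Since $\varphi$ is continuous and increasing,
\begin{equation}\label{eq:MaMb}
M_b=\varphi\circ M_a\quad\text{on}\quad
Q=\ ]0,\eta[^{\,2}\times\{u\in\K:|u-1|<\eta\}.
\end{equation}
We regard $Q$ as an open convex subset of $\R^3$ or $\R^4$.

Let $W\subset\K^3$ be the closure of the bounded set
$$
\{(y^*(y),\,x_0^*(y),\,y^*(x_0)):y\in S_X,\ y^*\in S_{X^*}\}.
$$
By \eqref{eq:normformula}, $M_c(s,t,u)+|c|$ is the maximum of
\begin{equation}\label{eq:minorant}
\re\bigl[c\,\theta+u\,(p+s\sigma_1)(q+t\sigma_2)\bigr]
\end{equation}
over $(\theta,p,q)\in W$ and $\sigma_1,\sigma_2\in\D$. In particular,
$M_c$ is Lipschitz on $Q$. Consider a point of $Q$ at which $M_c$ is
differentiable, and fix parameters at which the maximum for this point
is attained. As a function of $(s,t,u)$, the expression
\eqref{eq:minorant} is a smooth minorant of $M_c+|c|$ which touches it
at our point, so both have the same gradient there. As $\sigma_1$ and
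$\sigma_2$ are optimal in $\D$ and $s,t>0$, we obtain
\begin{align*}
\partial_sM_c&=\re[u\,\sigma_1(q+t\sigma_2)]=|u|\,|q+t\sigma_2|,\\
\partial_tM_c&=\re[u\,\sigma_2(p+s\sigma_1)]=|u|\,|p+s\sigma_1|,\\
|\nabla_uM_c|&=|p+s\sigma_1|\,|q+t\sigma_2|,
\end{align*}
where $|\nabla_uM_c|$ is the Euclidean length of the gradient in the
variable $u$. Thus
\begin{equation}\label{eq:PDE}
\partial_sM_c\cdot\partial_tM_c=|u|^2\,|\nabla_uM_c|.
\end{equation}
Moreover $\nabla_uM_c\neq0$, because the convex function
$M_c(s,t,\cdot)$ vanishes at $0$ and is positive at $u$.

By Rademacher's theorem, $M_a$ and $M_b$ are both differentiable at
almost every point of $Q$. At such a point, \eqref{eq:MaMb} shows that
$M_b$ has non-negative derivative in every direction in which $M_a$
has positive derivative. Both gradients being non-zero, it follows
that $\nabla M_b=\lambda\nabla M_a$ for some $\lambda>0$. Comparing
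\eqref{eq:PDE} for $c=a$ and $c=b$, we get $\lambda^2=\lambda$, that
is, $\lambda=1$. So the Lipschitz function $M_b-M_a$ has zero gradient
almost everywhere, and it is constant on $Q$.

Hence $\varphi(r)-r$ is constant on the interval $M_a(Q)$. Letting
$s,t\to0$, we see that the closure of this interval contains the two
numbers $N_a((1\pm\eta/2)T_0)$. Therefore $N_a(T_0)$ lies in its
interior.
\end{proof}

\begin{prop}\label{prop:equal}
Let $a,b\in\K$, and let $U\subset\K$ be a non-empty open set such that
$tU\subset U$ for $0<t\leq1$. If the set \eqref{eq:range} has empty
interior, then $N_a(T)=N_b(T)$ for every rank-one $T\in L(X)$ with
$\tr T\in U\cup\{0\}$.
\end{prop}

\begin{proof}
Put $\Delta=N_b-N_a$. First, let $V=x^*\otimes z$ be non-zero and
nilpotent. Choose $x\in X$ with $x^*(x)\in U$, put
$T_k=x^*\otimes(z+x/k)$, and fix $0<\eps<1$. Both $N_a$ and $N_b$ are
positive at $\eps V$, hence at $\eps T_k$ for large $k$. For such $k$,
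the pairs $(x^*,u(z+x/k))$ with $\eps\leq u\leq1$ belong to $\Omega$,
so $\Delta(T_k)=\Delta(\eps T_k)$ by Lemma~\ref{lem:slope}. Letting
$k\to\infty$ and then $\eps\to0$, we get $\Delta(V)=0$.

Now let $T=x^*\otimes x$ have trace in $U$. If $N_a(T)=N_b(T)=0$ there
is nothing to prove, so by symmetry we may assume that $N_a(T)>0$.
Take $z\neq0$ with $x^*(z)=0$ and put $V=x^*\otimes z$. By convexity,
after replacing $z$ by $-z$ if necessary,
\begin{equation}\label{eq:ray}
N_a(T+uV)\geq N_a(T)>0\qquad(u\geq0).
\end{equation}
For large $u$, the pairs $(x^*,tx+uz)$ with $0<t\leq1$ all belong to
$\Omega$, whence $\Delta(T+uV)=\Delta(uV)=0$. Thus the closed set
$\{u\geq0:\Delta(T+uV)=0\}$ is not empty. If $u$ belongs to it, then
$(x^*,x+uz)\in\Omega$ by \eqref{eq:ray}. By Lemma~\ref{lem:slope} the
set is therefore also open in $[0,+\infty[$, so it contains $0$.
\end{proof}

We can now prove the main result. Entire functions correspond to
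$R=\infty$.

\begin{theorem}\label{th:main}
Let $X$ be a real or complex Banach space with $\dim(X)\geq2$, let
$0<R\leq\infty$, and let $g,h\in\mathcal{A}_R$. The following are
equivalent.
\begin{enumerate}
\item[(i)] The set $\Sigma(g,h)$ has empty interior in $\R^2$.
\item[(ii)] There is a function $f$ such that $\|h(T)\|=f(\|g(T)\|)$
for every rank-one $T\in L(X)$ with $|\tr T|<R$.
\item[(iii)] There are $\gamma,d\in\K$, $\gamma\neq0$, such that
$h=\gamma(g+d)$ and, with $a=g(0)$ and $b=g(0)+d$, one of the
following holds:
\begin{enumerate}
\item[(a)] $a=b$;
\item[(b)] $|a|\neq|b|$ and $X$ has the Daugavet property;
\item[(c)] $a\neq b$, $|a|=|b|$ and $b/a\in G(X)$.
\end{enumerate}
\end{enumerate}
In this case, every weakly compact $T\in L(X)$ of spectral radius less
than $R$ satisfies
\begin{equation}\label{eq:final}
\|h(T)\|-|h(0)|=|\gamma|\,\bigl(\|g(T)\|-|g(0)|\bigr).
\end{equation}
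\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$. The graph of a function has empty interior.

$(i)\Rightarrow(iii)$. Lemma~\ref{lem:affine} gives $\gamma$ and $d$.
The function $g-a$ is not constant and vanishes at $0$. So, for some
$\delta>0$, its range contains the set $U=\{\zeta:0<|\zeta|<\delta\}$
in the complex case, and one of the intervals $U=\ ]0,\delta[$ or
$U=\ ]{-\delta},0[$ in the real case. If $T$ is a rank-one operator
with $\tr T\in U$, choose $\zeta\in D_R$ with $g(\zeta)-a=\tr T$ and
put $T'=(\zeta/\tr T)\,T$. Then $\tr T'=\zeta$ and, by
\eqref{eq:calculus},
$$
g(T')=a\,\Id+T,\qquad h(T')=\gamma\,(b\,\Id+T).
$$
Hence the set \eqref{eq:range} has empty interior, and
Proposition~\ref{prop:equal} gives
\begin{equation}\label{eq:NaNb}
N_a(T)=N_b(T)\qquad(T\text{ rank-one},\ \tr T\in U\cup\{0\}).
\end{equation}

Suppose that $|a|\neq|b|$. As \eqref{eq:NaNb} is symmetric, we may
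assume that $|a|<|b|$. For every nilpotent rank-one $V$ we have
$$
|b|\,N_1(V)=N_b(bV)=N_a(bV).
$$
If $a=0$, this says that $N_1(V)=\|V\|$. If $a\neq0$, it says that
$N_1(\lambda V)=|\lambda|\,N_1(V)$ for $\lambda=b/a$, and by iteration
$$
N_1(V)=\lim_{k\to\infty}|\lambda|^{-k}N_1(\lambda^kV)=\|V\|.
$$
In both cases $V$ satisfies \eqref{DE}, and Theorem~\ref{th:nilpotent}
gives (b).

Suppose that $|a|=|b|$ and $a\neq b$, and put $\omega=b/a$. By
\eqref{eq:NaNb}, the equality \eqref{eq:local} holds for all rank-one
$T$ with $a\tr T\in U\cup\{0\}$. In the real case $\omega=-1$, and
\eqref{eq:local} is unchanged when $T$ is replaced by $-T$. So over
either field it holds whenever $|\tr T|<\delta/|a|$, and
Theorem~\ref{th:local} gives (c).

$(iii)\Rightarrow(ii)$. It is enough to prove \eqref{eq:final}. The
operator $W=g(T)-a\,\Id$ is weakly compact, and we must show that
$$
\|b\,\Id+W\|-|b|=\|a\,\Id+W\|-|a|.
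$$
This is trivial in case (a). In case (b) both sides equal $\|W\|$ by
\cite[Theorem~2.3]{KSSW} (see \cite[Remark~2.1]{KMM} for complex
scalars). In case (c) we apply Theorem~\ref{th:local} to $\omega=b/a$
and the operator $W/a$.
\end{proof}

For $g(\zeta)=\zeta$ we recover \cite[Corollary~3.2]{KMM}. For $h=1+g$
we obtain the complete description of \eqref{eq:KMM}.

\begin{corollary}\label{cor:KMM}
Let $X$ be a real or complex Banach space with $\dim(X)\geq2$, and let
$g$ be a non-constant entire function on $\K$. There is a function $f$
such that \eqref{eq:KMM} holds for every rank-one $T\in L(X)$ if and
only if one of the following holds:
\begin{enumerate}
\item[(a)] $\re g(0)\neq-1/2$ and $X$ has the Daugavet property;
\item[(b)] $\re g(0)=-1/2$ and $(1+g(0))/g(0)\in G(X)$.
\end{enumerate}
In that case, \eqref{eq:KMM} holds for all weakly compact operators
with $f(t)=t+|1+g(0)|-|g(0)|$.
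\end{corollary}

In the real case, (b) means that $g(0)=-1/2$ and
$\|\Id-T\|=\|\Id+T\|$ for all rank-one $T$.

\begin{remark}
{\slshape Theorem~\ref{th:main} cannot be extended in the following
directions.}
\begin{enumerate}
\item[(a)] It fails in dimension one, where $\|T^2\|=\|T\|^2$
\cite[Remark~3.3]{KMM}.
\item[(b)] Small trace cannot be replaced by zero trace. On a Hilbert
space, $\|\Id+V\|$ is a function of $\|V\|$ for nilpotent rank-one
$V$.
\item[(c)] Small trace cannot be replaced by small norm. On the real
space $\ell_\infty^2$, the row-sum formula for the norm shows that
$\|2\,\Id+T\|=1+\|\Id+T\|$ whenever $\|T\|\leq1$.
\item[(d)] Relations among three norms give other properties. All
operators on the real space $\ell_\infty^2$ satisfy
$\max\{\|\Id+T\|,\|\Id-T\|\}=1+\|T\|$, the equation studied in
\cite{MO}.
\end{enumerate}
None of these spaces has the Daugavet property or a non-trivial group
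$G(X)$, since each of them has a rank-one projection $P$ with
$\|P\|=1$ and $\|\Id+\omega P\|<2$ for all
$\omega\in\T\setminus\{1\}$.
\end{remark}

\section{Comparing the properties}\label{sec:examples}

Every $\omega\in\T\setminus\{1\}$ occurs in
Corollary~\ref{cor:KMM}(b), namely for $g(0)=1/(\omega-1)$, and the
condition $\omega\in G(X)$ only depends on the closed group generated
by $\omega$. All these conditions are strictly weaker than the
Daugavet property, as $C[0,1]\oplus_2C[0,1]$ shows
\cite[Example~4.6]{KMM}. We now prove that different groups give
different conditions. Our spaces are variants of that example, and we
modify functions on small intervals in the same way. The difference is
that the two summands are joined by a norm which is not absolute.

\begin{theorem}\label{th:groups}
For every $n\geq2$ there is a complex Banach space $X_n$, isomorphic
to $C[0,1]\oplus C[0,1]$, such that
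$G(X_n)=\{\omega\in\T:\omega^n=1\}$. Consequently, every closed
subgroup of the circle is equal to $G(X)$ for some complex Banach
space $X$.
\end{theorem}

\begin{proof}
For $(u,v)\in\C^2$ put
$$
\rho_0(u,v)=\Bigl(\frac1n\sum_{\eta^n=-1}|u+\eta v|^{2n}\Bigr)^{1/2n},
\qquad\rho=\frac{\rho_0}{\rho_0(1,1)}.
$$
The space $(\C^2,\rho)$ is isometric to a subspace of $\ell_{2n}^n$,
so it is strictly convex. Clearly,
\begin{equation}\label{eq:invariance}
\rho(\omega u,v)=\rho(u,\omega v)=\rho(u,v)\qquad(\omega^n=1).
\end{equation}
For $|w|=1$ we have $|1+w|^{2n}=\sum_{k=-n}^n\binom{2n}{n+k}w^k$. The
average of $\eta^k$ over the roots of $\eta^n=-1$ is $0$ for
$0<|k|<n$, and it is $-1$ for $k=\pm n$. Hence
$\rho_0(1,\xi)^{2n}=\binom{2n}{n}-2\re\xi^n$ for $\xi\in\T$, and so
\begin{equation}\label{eq:rho}
\rho(1,\xi)>1\qquad(\xi\in\T,\ \xi^n\neq1).
\end{equation}
Let $X_n$ be $C[0,1]\times C[0,1]$ with the norm
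$$
\|(y_1,y_2)\|=\max_{s,t\in[0,1]}\rho\bigl(y_1(s),y_2(t)\bigr).
$$

Let $\omega^n=1$, let $T$ be a rank-one operator on $X_n$, and let
$y=(y_1,y_2)$ be in the unit ball. Suppose that the norm of $y+Ty$ is
attained at $(s_0,t_0)$. Choose points $s_k\to s_0$, $t_k\to t_0$ and
continuous functions $\phi_k,\psi_k:[0,1]\en[0,1]$, tending pointwise
to $0$, with $\phi_k(s_k)=\psi_k(t_k)=1$. Put
$$
y^k=\bigl((1-\phi_k+\omega\phi_k)\,y_1,\
(1-\psi_k+\omega\psi_k)\,y_2\bigr).
$$
Each pair $(y_1^k(s),y_2^k(t))$ is a convex combination of the pairs
$(\omega^iy_1(s),\omega^jy_2(t))$ with $i,j\in\{0,1\}$, so
$\|y^k\|\leq1$ by \eqref{eq:invariance}. Moreover $y^k\to y$ weakly,
so $Ty^k\to Ty$ in norm. Evaluating at $(s_k,t_k)$, we get
$$
\|\Id+\omega T\|\geq\limsup_k\|y^k+\omega Ty\|\geq\|y+Ty\|.
$$
Thus $\|\Id+\omega T\|\geq\|\Id+T\|$ for all rank-one $T$. Applying
this $n$ times gives equality, so $\omega\in G(X_n)$.

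Conversely, let $\xi\in G(X_n)$. Take a norm-one functional $\ell$ on
$(\C^2,\rho)$ with $\ell(1,1)=1$, and consider the norm-one projection
$$
Py=\ell\bigl(y_1(0),y_2(0)\bigr)\,(\mathbf{1},\mathbf{1}).
$$
Then $\|\Id+\xi P\|=\|\Id+P\|=2$. Choose $y^k$ in the unit ball with
$\ell(y_1^k(0),y_2^k(0))\geq0$ and $\|y^k+\xi Py^k\|\to2$, and let the
latter norm be attained at $(s_k,t_k)$. Along a subsequence,
$y_1^k(0)$, $y_2^k(0)$, $y_1^k(s_k)$ and $y_2^k(t_k)$ converge to some
$u_0$, $v_0$, $u$ and $v$. The pairs $(u_0,v_0)$, $(u,v)$ and
$(u_0,v)$ lie in the unit ball of $\rho$, we have
$\ell(u_0,v_0)\geq0$, and
$$
\rho\bigl((u,v)+\ell(u_0,v_0)\,(\xi,\xi)\bigr)=2.
$$
It follows that $\ell(u_0,v_0)=1$. By strict convexity,
$(u_0,v_0)=(1,1)$ and $(u,v)=(\xi,\xi)$. Therefore
$\rho(1,\xi)=\rho(u_0,v)\leq1$, and $\xi^n=1$ by \eqref{eq:rho}.

The remaining closed subgroups are $G(\ell_2)=\{1\}$ and
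$G(C[0,1])=\T$.
\end{proof}

A space has \emph{bad projections} \cite{IvKa} if $\|\Id-P\|\geq2$ for
every non-zero rank-one projection $P$. This is also known as the
diametral local diameter two property. It follows from $-1\in G(X)$
\cite[Remark~5.5]{KMM}, and Theorem~\ref{th:local} might suggest that
the converse holds. It does not.

\begin{example}
{\slshape There are a real Banach space $X$ with bad projections and a
nilpotent rank-one operator $T\in L(X)$ with $\|\Id-T\|<\|\Id+T\|$.}
\end{example}

\begin{proof}
On $\R^2$ consider the functionals
$$
k_1(u,\lambda)=\frac{2u+\lambda}{3},\qquad
k_2(u,\lambda)=\frac{3\lambda-2u}{5}.
$$
The inequalities $|u|\leq1$, $|k_1|\leq1$, $|k_2|\leq1$ define the
hexagon $H$ with vertices $\pm(1,1)$, $\pm(1,-1)$ and $\pm(1/2,2)$.
Let $X$ consist of all $y=(\lambda,y_0,y_1,y_2)$ with $\lambda\in\R$,
$y_0\in C[0,1]$, $y_1,y_2\in C([0,1]^2)$ and
$$
y_j(s,0)=k_j(y_0(s),\lambda)\qquad(s\in[0,1],\ j=1,2).
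$$
Put $\|y\|=\max_{0\leq j\leq2}\|y_j\|_\infty$. If $\|y\|\leq1$, then
$(y_0(s),\lambda)\in H$ for all $s$, and in particular
$|\lambda|\leq2$. So $X$ is a Banach space. We write $e(u,\lambda)$
for the element $(\lambda,u,k_1(u,\lambda),k_2(u,\lambda))$ of $X$
with constant components.

The rank-one operator $Ty=\lambda\,e(1,0)$ is nilpotent. Evaluation at
$e(1/2,2)$ gives $\|\Id+T\|\geq5/2$. On the other hand,
$|u-\lambda|\leq2$ on $H$ and $|k_j(1,0)|\leq2/3$, so
$$
\|\Id-T\|\leq\max\{2,\,1+4/3\}=7/3.
$$

It remains to find, for each $y\in S_X$, a sequence $(y^m)$ in $B_X$
with $y^m\to y$ weakly and $\|y^m-y\|\to2$. Indeed, for any projection
$P$ onto $\R y$ we then have $\|y^m-Py^m\|\to2$.

Suppose that $\|y_j\|_\infty=1$ for $j=1$ or $j=2$. Take continuous
functions $\phi_m:[0,1]^2\en[0,1]$ which vanish on $[0,1]\times\{0\}$,
tend pointwise to $0$, and equal $1$ at points $p_m$ with
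$|y_j(p_m)|\to1$. We obtain $y^m$ from $y$ by replacing $y_j$ with
$(1-2\phi_m)y_j$.

Otherwise $|y_0(s_0)|=1$ for some $s_0$. The shape of $H$ forces
$|\lambda|\leq1$, and so $w=e(-y_0(s_0),\lambda)\in B_X$. Take
continuous functions $\phi_m:[0,1]\en[0,1]$ of the variable $s$ which
tend pointwise to $0$ and equal $1$ at points $s_m\to s_0$. Then
$y^m=(1-\phi_m)y+\phi_mw$, whose first coordinate is still $\lambda$,
belongs to $B_X$ and has the required properties.
\end{proof}

\end{document}
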